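\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\OR}{\mathrm{OR}}
\newcommand{\ult}{\mathrm{ult}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wb}{\overline W}
\newcommand{\kb}{\bar\kappa}

\begin{document}

\title{Covering and sharps for lower-part weasels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Jensen's covering lemma is an exact dichotomy: covering holds for $L$ if and only if $0^\#$ does not exist. By a theorem of Kunen, this is also equivalent to the rigidity of $L$. Prikry forcing rules out such a dichotomy for weasels with total measures. That leaves the \textbf{lower-part} weasels $W=L[\vec E,x]$, those with no total extender on their sequence. Their levels may have Woodin cardinals and much more.

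Schimmerling and Woodin \cite[Theorem 5.3]{SW} proved that if $W$ is an internally iterable lower-part weasel for which covering fails, then one of two things happens. Either there is a normal, weakly amenable $W$-ultrafilter with a wellfounded ultrapower, or the last extender of some level of $W$ is generated by indiscernibles that are cofinal in the first point of failure.\footnote{Numbered references to \cite{SW} are to the preprint, which remarks that the second alternative is needed. Theorem~\ref{local} shows that the first always holds. To my recollection the account of the journal version in \cite{Mi} also omits the second alternative, so I do not count its removal as new.} This conclusion provides a single wellfounded ultrapower. It does not say that the ultrafilter is iterable or that its iterates reproduce $W$, and it does not give a converse.

We prove the exact dichotomy. \emph{Covering fails for $W$ if and only if $W$ has a sharp, if and only if $W$ has a nontrivial elementary embedding above $x$. If $W$ has no sharp, then strong covering holds.} A sharp is a countably complete measure whose iteration leaves behind precisely $W$, together with a club class of indiscernibles.

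We also locate the obstruction. \emph{For each cardinal $\lambda>\aleph_1+|\sup x|$, exactly one of three things happens. Either $W|\lambda^+$ has a sharp; or $\lambda^+=\kappa^{+W}$ and there is an iterable $W$-measure on $\kappa$ with a maximal Prikry sequence, whose adjunction restores strong covering up to $\lambda^+$; or $W$ has strong covering up to $\lambda^+$.} No smallness condition and no cardinal arithmetic is assumed. We need only that countable elementary submodels of levels of $W$ are iterable for single normal trees, in $W$ or in any larger model. The dichotomy is false if iterability is dropped altogether.

In \S2 we isolate the form of comparison that is used, and in \S3 we obtain sharps from iterable measures. \S4 treats lift-ups by hulls that are not countably closed. The main results, Theorems~\ref{local} and~\ref{global}, are in \S5, and the counterexample is in \S6.

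Thorough iterations, the reduction to countable premice, and the general plan of the covering argument come from \cite{SW}. The method of \S4 descends from Jensen's frequent extensions and the pull-backs of Mitchell and Schimmerling \cite{MiSch}. The treatment of Prikry sequences follows Dodd and Jensen \cite{DJ} and Mitchell \cite{Mi}. For the core model $K$, when there is no inner model with a Woodin cardinal, related results are due to Mitchell and Schimmerling \cite{MiSch2} and to Schimmerling and Zhang \cite{SZ}. Strong covering for $L$ is due to Carlson; Shelah \cite{Sh} derives it from covering under various hypotheses.

\section{A weak form of comparison}

We use the Mitchell--Steel fine structure of \cite{MiSt} and \cite{St}. Premice are built over a set of ordinals $x$, and all critical points lie above $\sup x$. Premice that we compare are built over the same $x$, but embeddings may move $x$. We write $o(P)$ for the height of $P$, $P|\alpha$ for its initial segment of height $\alpha$, and $P\|\alpha$ for the passive version. Fine structure of a type III premouse refers to its squash. A \emph{measure} is an extender whose only generator is its critical point.

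A \emph{pair} is $(P,n)$ with $n<\omega$ and $P$ an $n$-sound premouse. Its hulls $H^P_{n+1}(A)$ are uncollapsed and include the lower standard parameters. It is \emph{sound above $\gamma$} if $\gamma\le\rho_n(P)$ and $P=H^P_{n+1}(\gamma\cup q)$ for a finite, solid $q\subseteq\rho_n(P)\setminus\gamma$; necessarily $q=p_{n+1}(P)\setminus\gamma$. Weak $n$-embeddings are required to be $r\Sigma_{n+1}$-elementary on a set cofinal in $\rho_n$. Trees on $(P,n)$ are normal and $n$-maximal, with models $P_\eta$, extenders $E_\eta$ and critical points $\kappa_\eta$.

\begin{definition}
A premouse $Q$ is \textbf{lower-part} if it is passive and no extender on its sequence is total over it. Let $\gamma(Q)$ be its largest cardinal, or $o(Q)$ if there is none. A premouse $P$ \textbf{lies over} $Q$ if $P=Q$, or $o(Q)$ is a cardinal of $P$ and $P|o(Q)=Q$.
\end{definition}

\begin{lemma}\label{cut}
Let $P$ lie over the lower-part premouse $Q$, and let $\cT$ be a nontrivial tree on $P$.
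\begin{enumerate}
\item[(a)] No total extender of $P$ has critical point below $\gamma(Q)$.
\item[(b)] If $\gamma\le\gamma(Q)$ is a cardinal of $P$ below $\lh(E_0)$, then all critical points of $\cT$ are at least $\gamma$.
\item[(c)] If $\lh(E_0)<o(Q)$, then every branch of $\cT$ drops at once to a proper initial segment of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the initial segment condition, the normal measure of an extender with critical point $\mu$ appears on the sequence, at a level whose largest cardinal is $\mu^+$. In (a) this level would be below $o(Q)$, contrary to $Q$ being lower-part. In (b), if $\kappa_\xi<\gamma$, then $E_\xi$ is total over $P$. If $\xi>0$, then $\lh(E_0)$ is a cardinal of $P_\xi$, so the normal measure of $E_\xi$ is indexed below $\lh(E_0)$. In any case it is on the $P$-sequence, contrary to (a). For (c), let $\gamma$ be the largest cardinal of $Q$ below $\lh(E_0)$, or $\sup x$ if that is larger. Some $S\lhd Q$ with $\lh(E_0)\le o(S)$ projects to $\gamma$. By (b), an extender applied to $P$ causes a drop to an initial segment of $S$.
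\end{proof}

\begin{definition}
A tree is \textbf{thorough} if every $P_\eta\|\lh(E_\eta)$ is lower-part. A premouse $P$ \textbf{iterates past} a lower-part premouse $M$ if there is a nontrivial tree on $P$, using extenders of length at most $o(M)$, whose last model has $M$ as an initial segment.
\end{definition}

In the latter case $\lh(E_\eta)$ is a cardinal or the height of $M$, and $P_\eta\|\lh(E_\eta)=M|\lh(E_\eta)$. So the tree is thorough and is determined by least disagreement. The next lemma expands \cite[Lemma 2.10]{SW}.

\begin{lemma}\label{thorough}
Let $\cT$ be thorough, let $\eta>0$, and let $n=\deg^\cT(\eta)$.
\begin{enumerate}
\item[(a)] $\cT$ is a linear iteration by measures, and $\lh(E_\xi)<\kappa_\iota$ for $\xi<\iota$.
\item[(b)] $P_\eta$ has a first total extender $F_\eta$. It is a measure with critical point below $\rho_n(P_\eta)$. Either $E_\eta=F_\eta$, or $E_\eta$ is shorter and causes a drop. If $\eta$ is a limit, then $F_\eta$ has critical point $\sup_{\xi<\eta}\kappa_\xi$, and its normal measure is generated by the tails of $\{\kappa_\xi\mid\xi<\eta\}$.
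\item[(c)] Suppose that $\zeta<\eta$ and that $\cT\restriction(\eta+1)$ drops, for the last time at or before $\zeta+1$. Then $P_\eta$ is not $(n+1)$-sound, $p=p_{n+1}(P_\eta)$ is solid, and
\[P_\eta=H^{P_\eta}_{n+1}(\kappa_\zeta\cup\{\kappa_\xi\mid\zeta\le\xi<\eta\}\cup p).\]
An ordinal $\beta\in[\kappa_\zeta,\sup_{\xi<\eta}\kappa_\xi)$ belongs to $H^{P_\eta}_{n+1}(\beta\cup p)$ if and only if it is not a critical point of $\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $E_\iota$ were not a measure, its normal measure would be a total extender of $P_\iota\|\lh(E_\iota)$. So the largest cardinal of that premouse is $\kappa_\iota^+$. Each earlier $\lh(E_\xi)$ is a double successor cardinal there, hence is below $\kappa_\iota$. This gives (a). By thoroughness, $E_\xi$ is the first total extender of the model to which it is applied. The iteration maps preserve this property, which gives (b). Clause (c) is the usual description of an iterate of a sound premouse by measures.
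\end{proof}

In particular, a thorough tree is determined by its first model and finitely many ordinals, so it belongs to every inner model containing that first model. If it has last model $P_\theta$ and iterates past $M$, then $o(M)<\lh(F_\theta)$.

\begin{definition}
A \textbf{base} is a lower-part premouse that satisfies $\mathrm{ZF}^-$ or has no largest cardinal. Let $P$ lie over a base $Q$. The pair $(P,n)$ is \textbf{collapsing over $Q$} if $o(Q)\le\rho_n(P)$ and $(P,n)$ is sound above $\gamma(Q)$. It is \textbf{tall over $Q$} if $n=0$ and $P$ is lower-part with no largest cardinal. These are the two \textbf{kinds} of pair over $Q$.
\end{definition}

\begin{definition}
For a weasel $W$, let $\cR=\cR(W)$ be the least set of countable pairs that contains $(P,n)$ whenever $P$ embeds elementarily in a level of $W$, and is closed under
\begin{enumerate}
\item[(R1)] passing to a proper initial segment or to a lower degree,
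\item[(R2)] passing to the domain of a weak $n$-embedding, and
\item[(R3)] passing to the last model and degree of a countable thorough tree.
\end{enumerate}
A pair $(P,n)$ is \textbf{realizable} if $(\bar P,n)\in\cR$ for every countable $\bar P$ that embeds elementarily in $P$. We say that $W$ \textbf{has comparison} if the following hold for members of $\cR$.
\begin{enumerate}
\item[(C0)] Every putative thorough tree has finitely many drops and wellfounded models and direct limits.
\item[(C1)] Of two lower-part premice, one is an initial segment of the other or iterates past it.
\item[(C2)] If $(P,n)$ and $(P',n')$ are collapsing over the same base, then $P\unlhd P'$ or $P'\unlhd P$.
\item[(C3)] Let $(P,n)$ be collapsing over $Q$, and let $M$ be lower-part. Suppose that $\gamma=\gamma(Q)$ is a cardinal of $M$ and $M\|\gamma=Q\|\gamma$. Then $P\unlhd M$, or $M\unlhd P$, or $P$ iterates past $M$.
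\end{enumerate}
\end{definition}

By reflection to countable elementary substructures, the realizable pairs are closed under (R1)--(R3) with no restriction on size. For the same reason, if $W$ has comparison, then (C0)--(C3) hold for all realizable pairs. An illfounded structure counts as not realizable.

\begin{lemma}\label{abs}
The statement that $W$ has comparison is absolute between $W$ and every transitive model of ZFC that includes $W$.
\end{lemma}

\begin{proof}
An attempt to iterate past $M$ is determined by recursion and ends within $o(M)+1$ steps. So a failure of comparison is equivalent to the existence of the following objects: a countable transitive model of $\mathrm{ZF}^-$; two premice in it, from which it derives a counterexample by finitely many uses of (R1)--(R3); and elementary embeddings of these premice into levels of $W$. For given levels and a given bound on the height of the model, there is a tree in $W$ whose branches describe such objects. Illfoundedness of this tree is absolute.
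\end{proof}

\begin{theorem}\label{iter}
Suppose that in some transitive model of ZFC that includes $W$, every countable premouse that embeds elementarily in a level of $W$ is $(\omega_1+1)$-iterable for normal trees. Then $W$ has comparison.
\end{theorem}

This covers the hypothesis of \cite[Theorem 5.3]{SW}, where the model is $W$ itself. (We read \cite[Definition 4.1(a)]{SW} as it is used there, to compare countable premice.) We need neither stacks of trees nor clause (b) of that definition.

\begin{proof}
By Lemma~\ref{abs} we may work in the given model. We first check that every member of $\cR$ is $(\omega_1+1)$-iterable. Copying handles (R1) and (R2); see \cite[\S5]{MiSt} and \cite[\S2]{Schl}. For (R3), let $\cT$ be thorough with last model $P_\theta$, and let $\cU$ be a tree on $P_\theta$. Let $\eta$ be least such that $E_\eta$ is longer than the first extender of $\cU$, or $\eta=\theta$ if there is no such extender. For $\xi<\theta$, the model $P_\theta$ lies over $P_\xi\|\lh(E_\xi)$. By Lemma~\ref{cut}(b), the critical points of $\cU$ are at least $\nu(E_\xi)$ for all $\xi<\eta$. By Lemma~\ref{cut}(c), we may regard $\cU$ as a tree on $P_\eta$. So $\cU$ is a normal continuation of $\cT\restriction(\eta+1)$, and the strategy for $P_0$ applies. Now (C0) follows, because thorough trees are linear.

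For (C1)--(C3), coiterate the two premice. For a collapsing pair over $Q$, put $\gamma=\gamma(Q)$ and use the least degree $m$ with $\rho_{m+1}\le\gamma$. We may assume that its height exceeds $\gamma$. By the comparison lemma, on one side the main branch does not drop and the last model is an initial segment of the other last model. If that side is lower-part, then its tree is trivial by Lemma~\ref{cut}(c), and we are done.

So suppose that this side is a collapsing pair $(P,m)$. All critical points on both sides are at least $\gamma$. Hence the last model of a nontrivial tree on either side is neither sound nor sound above $\gamma$. If both trees were nontrivial, their last models would be equal. The final branch embeddings would have the same range, namely the hull of $\gamma$ and the standard parameter, so their first extenders would be compatible. This is impossible. If only the other tree were nontrivial, then $P$ would be a proper initial segment of its last model and would collapse the length of its first extender. This too is impossible. If only the tree on $P$ is nontrivial, then its last model is the other premouse. That premouse is then not sound above $\gamma$, so we are in (C3) and $P$ iterates past it.
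\end{proof}

Order collapsing pairs by $(P,n)<(P',n')$ if $P\lhd P'$, or $P=P'$ and $n<n'$. Order tall pairs by $M<M'$ if $M\lhd M'$ or $M'$ iterates past $M$.

\begin{lemma}\label{wo}
If $W$ has comparison, then the realizable pairs of either kind over a given base are wellordered.
\end{lemma}

\begin{proof}
For collapsing pairs this is (C2). For a tall $M$, let $s_M(\beta)$ be $0$ if $\beta>o(M)$, $2$ if $M|\beta$ is active, and $1$ otherwise. By (C1), our order is the lexicographic order on the sequences $s_M$.

Suppose that $M_0>M_1>\cdots$, and let $\beta_k$ be the first difference between $s_{M_k}$ and $s_{M_{k+1}}$. By Ramsey's theorem we may assume that the $\beta_k$ increase strictly. Then $M_k|\beta_k$ is active, with extender $G_k$ say, and $M_l|\beta_k$ is passive for $l>k$. For $k\geq 1$ let $\cT_k$ iterate $M_0$ past $M_k$. The trees $\cT_l$ for $l\ge k$ use the same extenders of length below $\beta_k$. The model $P$ reached after these extenders has $P|\beta_k=M_k|\beta_k$, and it contains all bounded subsets of $\beta_k$ that lie in $M_k$. So $G_k$ is partial over $P$, and each $\cT_l$ with $l>k$ drops when it uses $G_k$. The common parts of the trees therefore form a thorough tree with infinitely many drops, contrary to (C0).
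\end{proof}

\section{Sharps from iterable measures}

Until the end of \S5, $W$ is a lower-part $x$-weasel that has comparison, and $\nu_0=\aleph_1+|\sup x|$. Cardinals and cofinalities without a superscript are those of $V$.

A \emph{$W$-measure} is a normal, weakly amenable $W$-ultrafilter on some $\mu>\sup x$. It is \emph{iterable} if all its iterated ultrapowers of $W$ are wellfounded. It suffices that the countable ones be wellfounded, and countable completeness implies this \cite[\S19]{Ka}.

\begin{definition}
Let $\Lambda$ be a regular cardinal or $\OR$. A \textbf{sharp} for $W|\Lambda$ is a countably complete $W$-measure $U$, on $\mu$ say, such that for every $\alpha<\Lambda$ the $\alpha$th iterate of $(W|\mu^{+W},U)$ has the form $(W|\mu_\alpha^{+W},U_\alpha)$ with $\mu_\alpha^{+W}<\Lambda$. If $\Lambda=\OR$, we call $U$ a sharp for $W$.
\end{definition}

The $\mu_\alpha$ then form a club of indiscernibles for $W|\Lambda$, and each is inaccessible in $W$. Clearly $L$ has a sharp if and only if $0^\#$ exists.

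\begin{lemma}\label{small}
Let $\lambda\geq\nu_0$ and $\Omega\geq\lambda^+$ be cardinals, and suppose that $P$ iterates past $W|\Omega$. Assume that $|P|\le\lambda$, or that $P$ is lower-part and $\lh(E_0)<\lambda^+$. Then $W|\lambda^+$ has a sharp.
\end{lemma}

\begin{proof}
In either case $|P_\eta|\le\lambda$ for $0<\eta<\lambda^+$, so the tree has at least $\lambda^+$ steps. Take $\eta<\lambda^+$ of cofinality $\omega_1$ above all drops before $\lambda^+$. By Lemma~\ref{thorough}(b), the normal measure of $E_\eta$ is a countably complete $W$-measure. From $\eta$ to $\lambda^+$ the tree iterates this measure. Its fine ultrapowers restrict to the ordinary ultrapowers of the structures $W|\kappa_\xi^{+W}$, since $\kappa_\xi$ is below the relevant projectum.
\end{proof}

\begin{lemma}\label{succ}
Let $\tau\geq\nu_0$ and $\Omega>\tau^+$ be cardinals. Suppose that $W|\Omega$ iterates past $M$, where $o(M)>\tau^+$ and $\tau^{+M}\geq\tau^{+W}$. Then $\lh(E_0)>\tau^{+W}$.
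\end{lemma}

\begin{proof}
Otherwise $\lh(E_0)<\tau^{+W}$. The tree belongs to $W$, and it drops at once. By Lemma~\ref{thorough}(c), if $\eta>0$ and all extenders before $\eta$ have length at most $\tau$, then $P_\eta$ has size at most $\tau$ in $W$. So there is a least $\eta$ with $\lh(E_\eta)>\tau$, and $\lh(E_\eta)<\tau^{+W}$. But $\lh(E_\eta)$ is a cardinal of $M$.
\end{proof}

\begin{lemma}\label{ultra}
Let $j:W\to M$ be a wellfounded ultrapower or iterated ultrapower by a $W$-ultrafilter, with critical point above $\sup x$. If $M\ne W$, then $M|\Omega$ iterates past $W|\Omega$ for all large cardinals $\Omega$, and $W$ has a sharp.
\end{lemma}

\begin{proof}
By elementarity and Lemma~\ref{abs}, $M$ has comparison. The levels of $W$ embed in levels of $M$, so (C1) for $M$ applies to $W|\Omega$ and $M|\Omega$. Let $\beta$ be the least disagreement, and take a cardinal $\tau>\beta+\nu_0$ with $j(\tau)=\tau$. Then $\tau^{+M}=j(\tau^{+W})\geq\tau^{+W}$. By Lemma~\ref{succ}, it is $M$ that is active at $\beta$ and iterates past $W$. The union of these trees has length $\OR$ and finitely many drops. Now argue as in Lemma~\ref{small}.
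\end{proof}

\begin{theorem}\label{sharp}
If there is an iterable $W$-measure on $\mu$, then $W$ has a sharp. So does $W|\lambda^+$ for every cardinal $\lambda\geq\nu_0$ with $\mu^{+W}<\lambda^+$.
\end{theorem}

\begin{proof}
Let $(W_\alpha,U_\alpha)$ be the iterates. The measure $U_{\omega_1}$ is countably complete. If $W_\alpha=W$ for all $\alpha$, it is a sharp for $W$. Otherwise Lemma~\ref{ultra} applies. Similarly, if $W_\alpha|\lambda^+=W|\lambda^+$ for all $\alpha<\lambda^+$, then $U_{\omega_1}$ is a sharp for $W|\lambda^+$. Otherwise Lemmas~\ref{ultra} and~\ref{small} apply.
\end{proof}

\section{Lift-ups without countable closure}

Let $(P,n)$ be a pair of either kind over $Q$, and let $\sigma:Q\to Q'$ be cofinal and $\Sigma_0$-elementary. The \emph{lift-up} $\ult_n(P,\sigma)$ consists of classes $[a,f]$, where the domain of $f$ is some $u\in Q$ and $a\in\sigma(u)$. Here $f\in P$ if $n=0$, and otherwise $f$ is given by an $r\Sigma_n$ Skolem term with parameters. The ultrapower map is $\tilde\sigma$. If $\pi$ is an embedding whose domain includes $Q$, then $\ult_n(P,\pi)$ means the lift-up by $\pi\restriction Q:Q\to\bigcup\pi''Q$.

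\begin{lemma}\label{lift}
Let $R=\ult_n(P,\sigma)$.
\begin{enumerate}
\item[(a)] If $R$ is wellfounded, then $(R,n)$ is a pair of the same kind over $Q'$, and $\tilde\sigma$ is an $r\Sigma_{n+1}$-elementary $n$-embedding that extends $\sigma$.
\item[(b)] If $\sigma$ extends to an $r\Sigma_{n+1}$-elementary weak $n$-embedding $\tau$ of $P$ into a realizable $(P',n)$, then $(R,n)$ is realizable.
\item[(c)] Let $\sigma':Q'\to Q''$ be cofinal and $\Sigma_0$-elementary. If $R$ is wellfounded, then $\ult_n(P,\sigma'\circ\sigma)\cong\ult_n(R,\sigma')$. If $\ult_n(P,\sigma'\circ\sigma)$ is realizable, then so is $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are the usual facts about fine ultrapowers \cite[\S4]{MiSt}, \cite[\S2]{MiSchSt}. We check the points specific to our setting. Since $o(Q)\le\rho_n(P)$, the sets to be measured belong to $Q$, and $\tilde\sigma$ extends $\sigma$. If $o(Q)$ is a successor cardinal of $P$, then $\tilde\sigma$ is continuous there. Otherwise $o(Q')$ is a limit of cardinals of $R$. So $R$ lies over $Q'$.

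If $P$ is active with critical point $\mu$, then $\mu^{+P}\geq o(Q)$ by Lemma~\ref{cut}(a). So $\tilde\sigma$ is continuous at $\mu^{+P}$, and $R$ is a premouse, not merely a protomouse. If $q$ witnesses that $P$ is sound above $\gamma(Q)$, then $\tilde\sigma(q)$ is solid and $R=H^R_{n+1}(o(Q')\cup\tilde\sigma(q))$. Each element of $Q'$ has the form $\sigma(g)(\xi)$ with $\xi<\gamma(Q')$, so $R$ is sound above $\gamma(Q')$. If $P$ is tall, then $\tilde\sigma$ is cofinal and preserves cardinals, so $R$ is tall.

For (b), the map $[a,f]\mapsto\tau(f)(a)$ is a weak $n$-embedding. For (c), both ultrapowers are generated by the image of $P$ together with $Q''$, and they assign the same types to these generators. The last assertion follows from (b).
\end{proof}

\begin{lemma}\label{copy}
Suppose that $(P,n)$ iterates past $M$, and that $\tau$ is an $n$-embedding of $P$ into a realizable $(P',n)$. Then there is an elementary embedding of $M$ into a realizable premouse that agrees with $\tau$ on $P\|\lh(E_0)$.
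\end{lemma}

\begin{proof}
Copy the tree using $\tau$. The copy is thorough, so its models are wellfounded by (C0) and realizable by (R3). By the shift lemma and Lemma~\ref{thorough}(a), all copying maps agree with $\tau$ on $P\|\lh(E_0)$. Restrict the last of them to $M$.
\end{proof}

\begin{lemma}\label{mono}
Let $(S,m)<(P,n)$ be realizable pairs of the same kind over $Q$. If $\ult_n(P,\sigma)$ is realizable, then so is $\ult_m(S,\sigma)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lift}(b). If $S\unlhd P$, take $\tau=\tilde\sigma\restriction S$. If $P$ iterates past $S$, then $\lh(E_0)>o(Q)$, and Lemma~\ref{copy} supplies $\tau$.
\end{proof}

Fix a cardinal $\lambda>\nu_0$. Choose a limit cardinal $\Omega>\lambda^+$ and put $N=W|\Omega$. We take $\Omega$ so large that every noniterable $W$-measure on an ordinal below $\lambda^+$ has an illfounded countable iterate of $N$. Fix a regular $\chi>2^\Omega$. For $Y\prec N$, let $\pi_Y:N_Y\to N$ invert the transitive collapse. For $Y\subseteq Y'$, let $\pi_{YY'}=\pi_{Y'}^{-1}\circ\pi_Y$.

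\begin{definition}
A set $X\prec H_\chi$ of cardinality $\nu\in[\nu_0,\lambda)$ is \textbf{suitable} if $(\nu+1)\cup\{\lambda,N,\cR\}\subseteq X$ and every countable subset of $X$ is included in a member of $X$ of cardinality at most $\nu$.
\end{definition}

Members of $X$ of cardinality at most $\nu$ are subsets of $X$. It follows that $X$ contains the supremum of each of its countable sets of ordinals. Every subset of $H_\chi$ of size $\nu$ is included in a suitable set of size $\nu$: take the union of an $\in$-chain of length $\omega_1$.

\begin{theorem}\label{suit}
Let $X$ be suitable and $Y=X\cap N$. If $(P,n)$ is a realizable pair of either kind over a base $Q=N_Y\|\beta$, then $\ult_n(P,\pi_Y)$ is realizable.
\end{theorem}

\begin{proof}
Suppose not. Take a countable elementary substructure $Z$ of a large rank that contains all the objects named. Let $P^*$ and $Q^*$ be the images of $P$ and $Q$ under the collapse of $Z$, and let $Y_0=Z\cap Y$. Then $(P^*,n)$ is a realizable pair over $Q^*$, which is a passive initial segment of $N_{Y_0}$.

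The uncollapse $P^*\to P$ extends $\pi_{Y_0Y}\restriction Q^*$. So $\ult_n(P^*,\pi_{Y_0Y})$ is realizable by Lemma~\ref{lift}(b). On the other hand, $Z$ contains a countable witness that $\ult_n(P,\pi_Y)$ is not realizable. This is either a descending sequence or an elementary embedding of a countable pair outside $\cR$. Hence the collapsed structure $\ult_n(P^*,\pi_{Y_0,Z\cap N})$ is not realizable. By Lemma~\ref{lift}(c), neither is $\ult_n(P^*,\pi_{Y_0})$.

Let $\nu=|X|$. Choose $Y_1\in X$ with $Y_0\subseteq Y_1\prec N$ and $|Y_1|\le\nu$, so that $Y_1\subseteq Y$. Put $P_1=\ult_n(P^*,\pi_{Y_0Y_1})$. By Lemma~\ref{lift}, $(P_1,n)$ is a realizable pair of the given kind, of size at most $\nu$, over a passive initial segment $Q_1$ of $N_{Y_1}$. Its lift-up by $\pi_{Y_1Y}$ is realizable, while its lift-up by $\pi_{Y_1}$ is not. Note that $Q_1\in X$.

By Lemma~\ref{wo}, there is a least realizable pair $(S,m)$ of this kind over $Q_1$, of size at most $\nu$, whose lift-up by $\pi_{Y_1}$ is not realizable. Since $(S,m)\le(P_1,n)$, Lemma~\ref{mono} shows that $\ult_m(S,\pi_{Y_1Y})$ is realizable.

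But $(S,m)$ is definable from members of $X$, so it belongs to $X$. The collapse of $X$ fixes $S$, sends $\pi_{Y_1}$ to $\pi_{Y_1Y}$, and sends $\cR$ to $\cR\cap X$. By elementarity, the collapse of $X$ contains a countable witness that $\ult_m(S,\pi_{Y_1Y})$ is not realizable. Such a witness is correct in $V$, a contradiction.
\end{proof}

The next theorem deals with the case in which \cite{SW} obtains only a wellfounded ultrapower. Using many hulls at once, we obtain a countably complete measure.

\begin{theorem}\label{full}
Let $X$ be suitable, $\nu=|X|$ and $\eps=X\cap\nu^+$. Suppose that $X\cap W|(\nu^+)^{+W}$ collapses to $W|\eps^{+W}$. Then $W|\lambda^+$ has a sharp.
\end{theorem}

\begin{proof}
Suppose not. Put $\Theta=\nu^+$ and $J=W|\Theta^{+W}$. Let $\mathcal S$ be the set of $Y\prec J$ of size $\nu$ such that
\begin{itemize}
\item $\eps_Y=Y\cap\Theta$ is an ordinal above $\sup x$,
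\item $Y$ collapses to $W|\eps_Y^{+W}$, with uncollapse $\sigma_Y$, and
\item $\ult_0(N,\sigma_Y)$ is realizable.
\end{itemize}
Then $\mathcal S\in X$, and $X\cap J\in\mathcal S$ by Theorem~\ref{suit}. By elementarity, every subset of $J$ of size at most $\nu$ is included in a member of $\mathcal S$. In particular $\Theta$ is a limit cardinal of $W$.

For $Y\subseteq Y'$ in $\mathcal S$, let $\sigma_{YY'}=\sigma_{Y'}^{-1}\circ\sigma_Y$, and let $k:N\to M=\ult_0(N,\sigma_{YY'})$ be the ultrapower map. By Lemma~\ref{lift}(c), $M$ is realizable. Counting functions shows that $k(\Theta)=\Theta$, so $\Theta^{+M}\geq\Theta^{+W}$. Apply (C1) to $M$ and $N$. If $N$ iterates past $M$, their least disagreement is a cardinal of $M$ above $\Theta^{+W}$, by Lemma~\ref{succ}. If $M$ iterates past $N$, it is above $\lambda^+\geq\Theta^+$, by Lemma~\ref{small}. So in every case $M|\Theta^{+M}=J$, and $k$ restricts to an elementary map
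\[k_{YY'}:J\to J.\]

Since $k$ is continuous at $\eps_Y^{+W}$ and sends it to $\eps_{Y'}^{+W}$, each $\sigma_{YY'}$ is cofinal. This has two consequences. First, every $Y\in\mathcal S$ is cofinal in $J$, so $\Theta^{+W}<\Theta^+\le\lambda^+$. Second, by Lemma~\ref{lift}(c), $k_{Y'Y''}\circ k_{YY'}=k_{YY''}$.

We claim that each $a\in J$ is fixed by $k_{YY'}$ for all sufficiently large $Y\subseteq Y'$. These maps preserve the order of construction, so they never move $a$ down. If the claim failed, there would be $Y_0\subseteq Y_1\subseteq\cdots$ in $\mathcal S$ with $k_{Y_iY_{i+1}}(a)>a$ for infinitely many $i$. Take $Y\in\mathcal S$ including every $Y_i$. The sequence $\langle k_{Y_iY}(a)\mid i<\omega\rangle$ never increases and decreases infinitely often, which is absurd.

Let $U$ consist of those $A\subseteq\Theta$ in $W$ such that $\eps_Y\in A$ for all sufficiently large $Y\in\mathcal S$. The map $k_{YY'}$ fixes the ordinals below $\eps_Y$ and sends $\eps_Y$ to $\eps_{Y'}$. By the claim, $U$ is a normal $W$-ultrafilter. It is countably complete because $\mathcal S$ is countably directed.

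For weak amenability, let $\langle A_\xi\mid\xi<\Theta\rangle\in W$. Put
\[b=\{\xi\mid A_\xi\in U\},\qquad b_Y=\{\xi<\eps_Y\mid\eps_Y\in A_\xi\}.\]
Then $b_Y\in W|\eps_Y^{+W}$. For all sufficiently large $Y\subseteq Y'$, the claim gives $b_Y=b\cap\eps_Y$ and $\sigma_{YY'}(b_Y)=b_{Y'}$. Hence $b=\sigma_Y(b_Y)\in W$.

So $U$ is an iterable $W$-measure on $\Theta$, and $\Theta^{+W}<\lambda^+$. By Theorem~\ref{sharp}, $W|\lambda^+$ has a sharp after all.
\end{proof}

\section{Covering and sharps}

\begin{definition}
Let $M$ be an inner model. $\CP(M,\alpha)$ says that every $A\subseteq\alpha$ is included in some $B\in M$ with $|B|\le|A|+\nu_0$. $\SC(M,\alpha)$ says that, for any structure on $\alpha$ in a countable language, $B$ can moreover be taken to be an elementary substructure.
\end{definition}

If $\alpha\geq\nu_0^+$ is regular in $W$ and $\cf(\alpha)=\omega$, then $\CP(W,\alpha)$ fails. We write $C\subseteq^*A$ if $C\setminus A$ is finite. A \emph{Prikry sequence} for a $W$-measure $U$ on $\kappa$ is a cofinal $C\subseteq\kappa$ of order type $\omega$ with $C\subseteq^*A$ for all $A\in U$. We call it \emph{maximal} if $C'\subseteq^*C$ whenever $C'$ is a Prikry sequence for any $W$-measure on $\kappa$.

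\begin{theorem}\label{local}
Let $W$ be a lower-part $x$-weasel that has comparison, and let $\lambda>\nu_0$ be a cardinal. Exactly one of the following holds.
\begin{enumerate}
\item[(I)] $W|\lambda^+$ has a sharp. In this case $\CP(W,\alpha)$ fails for some $\alpha<\lambda^+$.
\item[(II)] $\lambda^+=\kappa^{+W}$ for a $W$-cardinal $\kappa$ that carries an iterable $W$-measure with a maximal Prikry sequence $C$. In this case $\kappa$ is the least ordinal at which $\CP$ fails for $W$. Moreover $\SC(W,\alpha)$ holds for all $\alpha<\kappa$, and $\SC(W[C],\lambda^+)$ holds.
\item[(III)] $\SC(W,\lambda^+)$ holds.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{global}
Let $W$ be a lower-part $x$-weasel that has comparison. The following are equivalent.
\begin{enumerate}
\item $W$ has a sharp.
\item There is a nontrivial elementary $j:W\to W$ with critical point above $\sup x$.
\item There is a nontrivial elementary embedding of $W$ into a transitive class, with critical point above $\sup x$.
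\item $\tau^{+W}<\tau^+$ for some singular cardinal $\tau>\nu_0$.
\item $\CP(W,\alpha)$ fails for some $\alpha$.
\item $\SC(W,\alpha)$ fails for some $\alpha$.
\end{enumerate}
\end{theorem}

All three cases of Theorem~\ref{local} occur. For $W=L$, (I) holds if $0^\#$ exists, and (III) holds otherwise. Case (II) holds for the Dodd--Jensen core model in a Prikry extension of $L[U]$, when $\lambda$ is the measurable cardinal.

\begin{proof}[Proof of Theorem~\ref{local}]
In case (I), covering fails at the indiscernible $\mu_{\lambda+\omega}$, and $\lambda^+$ is a limit cardinal of $W$. In case (II), covering fails at $\kappa$. So the cases are exclusive.

Assume that (I) fails, and adopt the notation of \S4. Fix a suitable $X$ of size $\nu$. Put $Y=X\cap N$, $\Wb=N_Y$ and $\eps=X\cap\nu^+$, and let $\pi$ invert the collapse of $X$. By Lemma~\ref{small}, $\Wb$ does not iterate past $N$. By (C1), there is a thorough tree $\cT$ on $N$, possibly trivial, whose last model has $\Wb$ as an initial segment and which is formed by least disagreement.

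\medskip\noindent
\textbf{Claim 1.} \emph{Let $\kappa=\pi(\kb)\le\lambda^+$, with $\kappa>\nu^+$. One of the following holds.}
\begin{enumerate}
\item[(i)] \emph{For some $\alpha\in X\cap\kappa$, the set $X\cap\kappa$ belongs to every inner model that includes $W$ and contains $X\cap\alpha$.}
\item[(ii)] \emph{$\kb=\sup_{\xi<\eta}\kappa_\xi$ for some limit $\eta$. With $n=\deg^\cT(\eta)$, the pair $(P_\eta,n)$ is collapsing over $\Wb|\kb$, and $\ult_n(P_\eta,\pi)\lhd N$.}
\end{enumerate}

\smallskip
If $\kappa$ is not a cardinal of $W$, a bijection in $X\cap W$ gives (i). So let $\kb$ be a cardinal of $\Wb$, and put $Q=\Wb|\kb$. Let $\eta$ be least with $\lh(E_\eta)>\kb$, or the last index of $\cT$ if there is no such extender. Then $P_\eta|\kb=Q$. We find a realizable collapsing pair $(P,n)$ over $Q$ such that, with $p=p_{n+1}(P)$,
\begin{equation}\label{gen}
P=H^P_{n+1}(\rho\cup\bar C\cup p)\quad\text{for some }\rho<\kb\text{ and }\bar C\subseteq\kb.
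\end{equation}

\smallskip\noindent
\textbf{Case 1.} \emph{$\kb$ is not a cardinal of $P_\eta$.}
Let $P\lhd P_\eta$ be least with $o(P)\geq\kb$ and $\rho_\omega(P)<\kb$. Let $n$ satisfy $\rho_{n+1}(P)<\kb\le\rho_n(P)$. Take $\rho=\rho_{n+1}(P)$ and $\bar C=\emptyset$.

\smallskip\noindent
\textbf{Case 2.} \emph{$\kb$ is a cardinal of $P_\eta$.}
If $\eta=0$, then $\Wb|\eps^{+\Wb}=W|\eps^{+W}$, since $\eps<\kb$. Theorem~\ref{full} then gives (I). So $\eta>0$, and $\cT$ drops at its first step. Let $P=P_\eta$ and $n=\deg^\cT(\eta)$. Let $\mu$ be the critical point of $F_\eta$. Since $\lh(F_\eta)>\kb$, we have $\kb\le\mu^{+P}\le\rho_n(P)$. For $\xi<\eta$ we have $\kappa_\xi^{++\Wb}=\lh(E_\xi)\le\kb$, so $\kappa_\xi<\gamma(Q)$. By Lemma~\ref{thorough}(c), $(P,n)$ is collapsing over $Q$, and \eqref{gen} holds with $\bar C$ a tail of $\{\kappa_\xi\mid\xi<\eta\}$.

\smallskip
In either case, let $\tilde\pi:P\to R=\ult_n(P,\pi)$. By Theorem~\ref{suit}, $(R,n)$ is realizable. It is collapsing over $W\|\kappa'$, where $\kappa'=\sup(X\cap\kappa)<\lambda^+$. Hence $|R|\le\lambda$. The ordinal $\gamma(W\|\kappa')$ is a cardinal of $W$, so (C3) applies to $R$ and $N$. By Lemma~\ref{small}, $R$ does not iterate past $N$. Therefore $R\lhd N$. By \eqref{gen} and the elementarity of $\tilde\pi$,
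\begin{equation}\label{trace}
X\cap\kappa=\kappa'\cap\ran(\tilde\pi)
=\kappa'\cap H^R_{n+1}\bigl((X\cap\pi(\rho))\cup\pi''\bar C\cup\tilde\pi(p)\bigr).
\end{equation}
If $\bar C$ is bounded in $\kb$, we absorb it into $\rho$ and obtain (i). Otherwise (ii) holds. This proves Claim~1.

\medskip
Let $\delta_\nu$ be the least ordinal in $(\nu^+,\lambda^+)$ that is regular in $W$ and has cofinality $\omega$, if there is one.

Suppose that (ii) holds at $\kappa$. Let $\bar\mu\le\kb$ be the supremum of the first $\omega$ critical points of $\cT$ above $\eps$. It is the critical point of some $F_\eta$, so it is regular in $\Wb$. Since $X$ is closed under countable suprema, $\pi(\bar\mu)$ has cofinality $\omega$. Thus $\delta_\nu$ exists and $\delta_\nu\le\pi(\bar\mu)\le\kappa$.

For $\alpha\in X$ with $\alpha\le\nu^+$, the set $X\cap\alpha$ is an ordinal. So Claim~1 and induction give
\begin{equation}\label{below}
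\begin{gathered}
X\cap\alpha\in W\text{ for all }\alpha\in X\text{ with }\alpha\le\lambda^+,\\
\text{provided that }\alpha<\delta_\nu\text{ if }\delta_\nu\text{ exists.}
\end{gathered}
\end{equation}
If $\delta_{\nu_0}$ does not exist, then no $\delta_\nu$ does, and (III) follows. Indeed, a given structure on $\lambda^+$ and a given set of size less than $\lambda$ can be put into a suitable $X$ of the required size. Larger sets are covered by ordinals.

From now on, suppose that $\kappa=\delta_\nu$ exists. Then $\kappa\in X$. The set $X\cap\kappa$ is cofinal in $\kappa$ and has order type below $\nu^+$, so it is not in $W$. By \eqref{below}, (ii) holds at $\kappa$. By the argument above, $\kb=\bar\mu$, so $\eta$ has the form $\zeta+\omega$.

Call $Y'\prec N$ \emph{typical} if it has the properties just established for $Y$. That is, $|Y'|=\nu$, $(\sup x+1)\cup\{\kappa\}\subseteq Y'$, and $Y'$ is cofinal in $\kappa$; $N$ iterates past $N_{Y'}$; and (ii) holds for this tree, for $\pi_{Y'}$ and for $\pi_{Y'}^{-1}(\kappa)$, at a stage of the form $\zeta+\omega$. Write $(P_{Y'},n_{Y'})$ for the pair in (ii), $p_{Y'}$ for its standard parameter, and $R_{Y'}$ for its lift-up. Take the least such $\zeta$ beyond the last drop before that stage, and let $C_{Y'}=\{\pi_{Y'}(\kappa_{\zeta+i})\mid i<\omega\}$.

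The argument so far applies to every suitable set of size $\nu$. So every subset of $N$ of size $\nu$ is included in a typical set. Typicality is definable in $H_\chi$. Hence every countable subset of $Y$ is included in a typical $Y'\in X$.

For typical $Y'$, let $p'$ be the image of $p_{Y'}$ in $R_{Y'}$, and put
\[D_{Y'}=\{\alpha<\kappa\mid\kappa\cap H^{R_{Y'}}_{n_{Y'}+1}(\alpha\cup p')\subseteq\alpha\}.\]
This is a club in $\kappa$ that belongs to $W$. Lemma~\ref{thorough}(b) and (c) give two facts.
\begin{enumerate}
\item[(P1)] $C_{Y'}\subseteq^*D$ for every club $D\subseteq\kappa$ in $Y'$.
\item[(P2)] Every member of $D_{Y'}\cap Y'$ above $\min C_{Y'}$ is in $C_{Y'}$.
\end{enumerate}
If $Y'\in X$ is typical and $C_Y\subseteq Y'$, then $D_{Y'}\in Y$, and these facts yield
\begin{equation}\label{incl}
C_Y\subseteq^*C_{Y'}.
\end{equation}

\medskip\noindent
\textbf{Claim 2.} \emph{$C_Y\in X$.}

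\smallskip
Fix a typical $Y'\in X$ with $C_Y\subseteq Y'$. Then $C_{Y'}\in X$ and $C_{Y'}\subseteq Y$. Put $(P,n)=(P_Y,n_Y)$. Take a countable elementary substructure $Z$ of a large rank that contains these objects. Let $Y_0=Z\cap Y$, and let $P^*$ be the collapse of $P$. Choose a typical $Y_1\in X$ with $Y_0\subseteq Y_1$, and put $S=\ult_n(P^*,\pi_{Y_0Y_1})$. As in Theorem~\ref{suit}, $(S,n)$ is realizable. Since $Y_0$ is cofinal in $\kappa$, this pair is collapsing over the same base as $P_{Y_1}$. Now $P_{Y_1}$ is not $(n_{Y_1}+1)$-sound. So by (C2), either $S\lhd P_{Y_1}$, or $S=P_{Y_1}$ and $n\le n_{Y_1}$.

Let $b\in C_{Y'}\setminus C_Y$ be large. By Lemma~\ref{thorough}(c), $\pi^{-1}(b)\in H^P_{n+1}(\pi^{-1}(b)\cup p_Y)$. This fact passes to $P^*$ and then to $S$. So $b_1=\pi_{Y_1}^{-1}(b)$ belongs to $H^S_{n+1}(b_1\cup q)$, for a finite $q$ that does not depend on $b$. The set $q$, and $S$ itself if $S\lhd P_{Y_1}$, lie in the hull in $P_{Y_1}$ of $p_{Y_1}$ and some ordinal below $\pi_{Y_1}^{-1}(\kappa)$. Therefore, for all sufficiently large such $b$,
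\[b_1\in H^{P_{Y_1}}_{n_{Y_1}+1}(b_1\cup p_{Y_1}).\]
By Lemma~\ref{thorough}(c) again, $b\notin C_{Y_1}$. Thus $C_{Y'}\cap C_{Y_1}\subseteq^*C_Y$. The reverse inclusion holds by \eqref{incl}. So $C_Y$ differs from a member of $X$ by a finite subset of $X$, which proves Claim~2.

\medskip
Put $C=C_Y$, and let $U=\{A\in W\mid A\subseteq\kappa\text{ and }C\subseteq^*A\}$. Then $U\in X$.

\medskip\noindent
\textbf{Claim 3.} \emph{$U$ is an iterable $W$-measure.}

\smallskip
Let $(P,n)=(P_Y,n_Y)$, with lift-up $\tilde\pi:P\to R$. Let $F$ be the normal measure on $\kb$ given by the first total extender of $P$. All subsets of $\kb$ in $\Wb$ belong to $P$. By Lemma~\ref{thorough}(b), $\bar U=\pi^{-1}(U)$ is $F\cap\Wb$. By elementarity, $U$ is a normal $W$-ultrafilter.

Let $\langle A_\xi\mid\xi<\kappa\rangle\in Y$ and $b=\{\xi\mid A_\xi\in U\}$. Then $\bar b=\pi^{-1}(b)$ belongs to $P$, since $F$ is weakly amenable to $P$. For $\alpha<\kb$,
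\[\tilde\pi(\bar b)\cap\pi(\alpha)=\pi(\bar b\cap\alpha)=b\cap\pi(\alpha).\]
So $b=\tilde\pi(\bar b)\cap\kappa\in W$. By elementarity, $U$ is weakly amenable.

Let $\alpha<\omega_1$, and let $i:P\to P'$ be the $\alpha$-fold degree $n$ iteration by $F$, with critical points $\mu_\beta$ for $\beta<\alpha$. This iteration is thorough, so $(P',n)$ is realizable. Either $\Wb\lhd P$, or the rest of $\cT$ iterates $P$ past $\Wb$. Restricting $i$ in the first case and using Lemma~\ref{copy} in the second, we get an elementary embedding $\tau$ of $\Wb$ into a premouse that agrees with $i$ on the subsets of $\kb$ in $\Wb$. The finite powers of $\bar U$ are the restrictions of those of $F$. So the assignment
\[[\{\beta_1,\dots,\beta_k\},f]\mapsto\tau(f)(\mu_{\beta_1},\dots,\mu_{\beta_k})\]
embeds the $\alpha$th iterate of $(\Wb,\bar U)$ in that premouse. Hence this iterate is wellfounded. By elementarity, all countable iterates of $(N,U)$ are wellfounded. By the choice of $\Omega$, $U$ is iterable. This proves Claim~3.

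\medskip
Since (I) fails, Theorem~\ref{sharp} gives $\kappa^{+W}=\lambda^+$. In particular $\kappa\geq\lambda$. Applying this to $\delta_{\nu_0}$, we see that $\delta_\nu$ exists and equals $\kappa$ for every $\nu\in[\nu_0,\lambda)$.

If $C'\in X$ is a Prikry sequence for some $W$-measure on $\kappa$, then $C'\subseteq^*D_Y\cap Y$. So $C'\subseteq^*C$ by (P2). By elementarity, $C$ is maximal. Thus $C$ does not depend on $X$, up to a finite set.

Finally, \eqref{below} gives $\SC(W,\alpha)$ for $\alpha<\kappa$. By \eqref{trace} and \eqref{below}, $X\cap\kappa\in W[C]$. Hence $X\cap\alpha\in W[C]$ for all $\alpha\in X\cap\lambda^+$. Alternative (ii) of Claim~1 cannot hold at the successor $W$-cardinal $\lambda^+$, so $X\cap\lambda^+\in W[C]$ as well. This gives $\SC(W[C],\lambda^+)$, and (II) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Given a sharp, shifting its indiscernibles yields (2). Also, every large cardinal $\tau$ equals $\mu_\tau$, and then $\tau^{+W}<\tau^+$; this yields (4). The implications (2)$\Rightarrow$(3) and (5)$\Rightarrow$(6) are trivial. If (4) holds, then $\cf(\tau^{+W})<\tau$, so covering fails at $\tau^{+W}$. If (6) holds, then (III) of Theorem~\ref{local} fails for some $\lambda$. So there is an iterable $W$-measure, and Theorem~\ref{sharp} gives (1).

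It remains to prove (3)$\Rightarrow$(1), for which we adapt Kunen's argument. Suppose that (3) holds and (1) fails, so that (4) and (5) fail. We may assume that $j$ is the ultrapower map by the derived ultrafilter on its critical point $\eps$. By Lemma~\ref{ultra}, $j:W\to W$. Fix a regular cardinal $\delta>\eps+\nu_0$, and a singular cardinal $\tau>\delta$ with $j(\tau)=\tau$. Let $J=W|\tau^+$. Since $\tau^+=\tau^{+W}$, the largest cardinal of $J$ is $\tau$, and $j$ restricts to an elementary map of $J$ into itself.

Call $H\prec J$ \emph{thick} if $\eps\subseteq H$ and $H$ includes a $\delta$-club in $\tau^+$. The collapse of a thick $H$ is realizable, has height $\tau^+$, and has a largest cardinal. Neither it nor $J$ can iterate past the other. Such a tree would drop at once to a premouse of size at most $\tau$, so it would take $\tau^+$ steps and leave behind unboundedly many cardinals. By (C1), the collapse is $J$. Let $k_H:J\to J$ be the uncollapse. Both $k_H$ and $j$ fix a $\delta$-club pointwise.

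Let $H_0=J$ and $H_{\alpha+1}=\ran(k_{H_\alpha}\circ j\restriction J)$, and take intersections at limits. For $\alpha\le\delta+1$ these sets are thick, and the ordinals $k_{H_\alpha}(\eps)$ increase strictly. So with $k=k_{H_\delta}$ we have $\mu=k(\eps)\geq\delta$.

Let $H$ be the Skolem hull of $\mu\cup H_{\delta+1}$ in $J$. Then $\mu\notin H$. For if $\mu=t(\vec\xi,k(j(a)))$ with $\vec\xi<\mu$, then by the elementarity of $k$ there are $\vec\zeta<\eps$ with $\eps=t(\vec\zeta,j(a))$. This puts $\eps$ in the range of $j$. So $k_H:J\to J$ has critical point $\mu$, and its derived ultrafilter $U$ is a $W$-measure.

Since (5) fails, both $\mu$ and $\mu^{+W}$ have uncountable cofinality. So any countably many members of $U$ occur boundedly in a single $\mu$-sequence of members of $U$ that lies in $W$. The diagonal intersection of that sequence is in $U$, and its large elements belong to all the given sets. Thus $U$ is countably complete, and Theorem~\ref{sharp} gives (1), a contradiction.
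\end{proof}

Theorem~\ref{local} also applies below the first total extender of an arbitrary weasel $W$ that has comparison. Iterating that extender out leaves a lower-part weasel $W^*\subseteq W$. The levels of $W^*$ are realizable, so $W^*$ has comparison. If $W|\lambda^+$ is lower-part, then $W^*|\lambda^+=W|\lambda^+$. So the theorem holds for $W$, with iterability in (II) referring to $W^*$. We prove nothing about covering beyond the first total extender.

\section{Iterability cannot be dropped}

\begin{proposition}
Let $D$ be a normal measure on $\kappa$ in $L[D]$. There is a lower-part weasel $W$, definable in $L[D]$, whose universe is $L[D]$.
\end{proposition}

If $V=L[D]$, then covering holds for this $W$ although (3) of Theorem~\ref{global} holds. If $V$ is a Prikry extension of $L[D]$, then covering fails although $W$ has no sharp.

\begin{proof}
Work in $L[D]$, and put $\gamma=\kappa^+$. Let $K$ be the Dodd--Jensen core model. It is lower-part and closed under sharps, and $K|\gamma$ has universe $H_\gamma$. Code $D$ by a set $A\subseteq\gamma$, using the enumeration of the subsets of $\kappa$ in $K|\gamma$. Every proper initial segment of $A$ is in $K$.

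We build premice $Q_\xi$ of size $\gamma$ for $\xi\le\gamma$. Let $Q_0=K|\gamma$, and take unions at limits. Call $P$ an \emph{extension} of $Q_\xi$ if $P$ is an active type I premouse whose passive part is a level of $L[Q_\xi]$, its critical point is above $o(Q_\xi)$, and $P=H^P_1(\gamma)$. If $\xi\in A$, let $Q_{\xi+1}$ be the extension given by $Q_\xi^\#$, which is not in $L[Q_\xi]$. If $\xi\notin A$, let $Q_{\xi+1}$ be the least extension in $L[Q_\xi]$. For $\xi<\gamma$, the construction of $Q_\xi$ uses only $A\cap\xi$, so $Q_\xi\in K$ and its sharp exists.

We verify inductively that the levels are sound and that the extensions exist. All projecta of levels above $\gamma$ are at least $\gamma$, since $H_\gamma\subseteq Q_0$. So each $Q_{\xi+1}$ is sound, with $\rho_1=\gamma$ and empty standard parameters. Consider a $\Sigma_1$-elementary substructure of a level that includes $\gamma$ and contains a larger ordinal. It contains $\gamma$. Each $Q_{\xi+1}$ that belongs to the level is the $\xi$th active level above $\gamma$, so it is both a member and a subset of the substructure. Hence such substructures of passive levels collapse to initial segments. Soundness and solidity of the passive levels follow as for $L$.

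For existence, we use the theorem of Gitman and Welch that the Silver indiscernibles are $1$-iterable in $L$ \cite[Theorem 3.11]{GW}, relativized to $Q_\xi$. It gives, inside $L[Q_\xi]$, a weakly amenable normal ultrafilter over a $\mathrm{ZF}^-$ level of $L[Q_\xi]$, with critical point above $o(Q_\xi)$ and a wellfounded ultrapower. Its trivial completion yields an active type I premouse, as does the ultrafilter given by $Q_\xi^\#$. In either premouse, the $\Sigma_1$ hull of $\gamma$ includes $Q_\xi$ by the previous paragraph, so it collapses to an extension.

Let $W=L[Q_\gamma]$. Each extender above $\gamma$ is the last extender of a level that projects below its critical point, so $W$ is lower-part. Finally, $A=\{\xi\mid Q_{\xi+1}\notin L[Q_\xi]\}\in W$. Hence $D\in W$.
\end{proof}

\end{document}
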